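\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal surfaces with planar ends and no symmetries in $\HH\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k\geqslant 3$ we find $k$ vertical planes in $\HH\times\R$ which are asymptotic to properly embedded minimal surfaces of finite total curvature with no symmetry at all. The same planes serve for every genus (every positive genus if $k=3$). This answers a question of Mart\'\i n, Mazzeo and Rodr\'\i guez. We also obtain embedded singly periodic examples, with genus zero and $2k\geqslant 8$ Scherk-type ends in the quotient, which are not Saddle Towers. All these surfaces are close to stacks of Jenkins-Serrin graphs over ideal squares.
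\end{abstract}
\maketitle

\section{Introduction}

The Saddle Towers of H.~Karcher~\cite{K} in $\R^3$ are built in three steps. One solves a Jenkins-Serrin problem~\cite{JS} on a convex polygon with edges of equal length, passes to the conjugate surface, and reflects it about the horizontal planes containing its boundary. The last step leaves every example with horizontal planes of symmetry. In genus zero nothing is missed in this way: J.~P\'erez and M.~Traizet~\cite{PT} proved that there are no other embedded singly periodic minimal surfaces with genus zero and finitely many Scherk-type ends in the quotient.

F.~Morabito and M.~M.~Rodr\'\i guez~\cite{MR} carried these steps over to $\HH\times\R$. Letting the period diverge, they obtained surfaces of finite total curvature with genus zero and $k$ ends asymptotic to vertical planes (see also J.~Pyo~\cite{P}). For $k=2$ these are the horizontal catenoids, and L.~Hauswirth, B.~Nelli, R.~Sa Earp and E.~Toubiana~\cite{HNST} showed that there are no other examples with two such ends. F.~Mart\'\i n, R.~Mazzeo and Rodr\'\i guez~\cite{MMR} glued horizontal catenoids to get any genus $g$, for $k$ large in terms of $g$. J.~Castro-Infantes and J.~M.~Manzano~\cite{CM} used conjugation to get Alexandrov-embedded examples of genus one for all $k\geqslant3$. For recent classification results when the total curvature is small, see~\cite{CIR}.

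The examples with planar ends just listed are all symmetric about a horizontal plane. It is asked in the introduction of~\cite{MMR} whether there are minimal surfaces of finite total curvature with vertical planar ends which lack such a symmetry. We show that there are many.

\begin{theorem}\label{th:main}
For each $k\geqslant3$ there is a non-empty open set of $k$-tuples of disjoint vertical planes, each of which has the following property. Let $g\geqslant0$, with $g\geqslant1$ if $k=3$. Then there are at least $2^{g-1}$ non-congruent properly embedded minimal surfaces in $\HH\times\R$ with genus $g$, total curvature $4\pi(1-g-k)$ and $k$ ends asymptotic to the given planes, none of which is invariant by an isometry other than the identity.
\end{theorem}

By~\cite{HNST}, the theorem fails for $k=2$. So among the topological types with at least two ends, the only one for which we leave the question open is genus zero with three ends. Observe also that the planes do not depend on $g$. Hence the asymptotic boundary of an embedded surface of finite total curvature does not bound its genus.

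The same construction shows that the theorem of P\'erez and Traizet does not extend to $\HH\times\R$. As in~\cite{MR}, an end is called a vertical Scherk-type end when it is asymptotic to the quotient of a vertical half-plane.

\begin{theorem}\label{th:periodic}
For each $k\geqslant4$ there are properly embedded minimal surfaces in $\HH\times\R$, invariant by a vertical translation, with genus zero, total curvature $4\pi(1-k)$ and $2k$ vertical Scherk-type ends in the quotient, which have no horizontal plane of symmetry. In particular they are not Saddle Towers.
\end{theorem}

Our construction shares two features with~\cite{MR}. First, conjugation exchanges horizontal lengths with heights, so that period conditions become Jenkins-Serrin conditions on lengths. Second, Jenkins-Serrin graphs over ideal polygons appear in the limit when those lengths diverge. We start from such graphs and do not reflect. We prescribe the height of the surface together with the height of its conjugate, in such a way that the surface looks like a tall stack of Jenkins-Serrin graphs over ideal squares. The periods close when each square satisfies the Jenkins-Serrin equality up to an exponentially small correction, which we compute. There is much freedom in the order of the squares, and most orders cannot be turned upside down.

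Several ideas are borrowed. The description of minimal surfaces by the sinh-Gordon equation comes from~\cite{HST,HR,HNST}, and the analysis of horizontal curves follows~\cite{Mi,HTTW}. Prescribing flat structures before solving the period problem is in the spirit of~\cite{WW}, and the approximation of shears by periods is familiar from~\cite{GMN}. In $\R^3$, examples with no symmetries were regenerated from a degenerate limit by Traizet~\cite{T}, and examples coded by sequences were built by L.~Mazet and Traizet~\cite{MT}.

\section{Preliminaries}

We use the disk model of $\HH$, and call $t$ the coordinate in $\R$.

\subsection{Ideal quadrilaterals}
Given the vertices $a,b,c,d$ of an ideal quadrilateral, in clockwise or counterclockwise order, we set
\[
D(a,b,c,d)=2\log\frac{|a-d|\,|c-b|}{|a-b|\,|c-d|}.
\]
If points $q_a,q_b,q_c,q_d\in\HH$ converge to these vertices, the formula for the hyperbolic distance gives
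\begin{equation}\label{eq:D}
\dist(q_a,q_d)+\dist(q_c,q_b)-\dist(q_a,q_b)-\dist(q_c,q_d)\to D(a,b,c,d).
\end{equation}
Thus $D=0$ is the Jenkins-Serrin equality, and in that case we speak of an {\it ideal square}. The value of $D$ and the sense of the cyclic order determine $(a,b,c,d)$ up to an orientation preserving isometry. The {\it center} of an edge is the foot of its common perpendicular with the opposite edge.

The next fact is classical, and follows by comparison with equidistant curves. We also apply it to half-infinite curves, after prolonging them by a geodesic.

\begin{lemma}\label{lem:curve}
Let $\Gamma\subset\HH$ be a complete curve with geodesic curvature bounded by $\mu\leqslant1/10$. Then $\Gamma$ is embedded and has two distinct endpoints at infinity. Let $h$ be its signed distance to the geodesic with those endpoints, and $\theta$ its angle with the curves equidistant from that geodesic. Then $|h|+|\theta|\leqslant C\mu$, for a universal constant $C$.
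\end{lemma}

\subsection{Conjugate surfaces in $\HH\times\R$}
Let $X=(\varphi,t)$ be a conformal minimal immersion. The height of the conjugate immersion is harmonically conjugate to $t$ (see~\cite{D,HST}). We call it $s$, with its sign chosen so that $\zeta=s+it$ is locally holomorphic. Both immersions have the same angle function $\nu=\tanh\omega$ and the same metric $\cosh^2\omega\,|d\zeta|^2$. Away from the zeros of $d\zeta$,
\begin{equation}\label{eq:sG}
\omega_{ss}+\omega_{tt}=F(\omega),\qquad F(\omega)=\sinh\omega\cosh\omega .
\end{equation}
We need the following known converse.

\begin{lemma}\label{lem:develop}
Let $U$ be a simply connected Riemann surface and $\zeta=s+it$ a holomorphic function on $U$ with simple critical points $p_j$. Write $d\zeta=w\,dw$ near $p_j$. Let $\omega$ solve~\eqref{eq:sG} outside the $p_j$, with $\omega+\epsilon_j\log|w|$ smooth near $p_j$ for some $\epsilon_j=\pm1$. Then there is a conformal minimal immersion $(\varphi,t):U\to\HH\times\R$ such that, outside the $p_j$,
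\begin{equation}\label{eq:frame}
d\varphi=\cosh\omega\,ds\,E_1+\sinh\omega\,dt\,E_2,\qquad
\nabla E_1=(\omega_s\,dt-\omega_t\,ds)\,E_2,
\end{equation}
for a positive orthonormal frame $E_1,E_2$ of $\HH$ along $\varphi$. The map $\varphi$ is unique up to an orientation preserving isometry of $\HH$. It preserves orientation near $p_j$ exactly when $\epsilon_j=1$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:sG} is the integrability condition of~\eqref{eq:frame}. In complex notation, $d\varphi=\frac12(e^\omega d\zeta+e^{-\omega}d\bar\zeta)E_1$. After rotating the frame by $\epsilon_j\arg w$, the coefficients of~\eqref{eq:frame} are smooth at $p_j$, and $d\varphi$ is invertible there with orientation $\epsilon_j$. Finally,~\eqref{eq:frame} shows that $\varphi$ is harmonic and that $(\varphi,t)$ induces the metric $\cosh^2\omega\,|d\zeta|^2$.
\end{proof}

We call $\varphi$ a {\it developing map}. It sends a horizontal line $\{t=\mathrm{const}\}$ to a curve with speed $\cosh\omega$ and geodesic curvature $-\omega_t/\cosh\omega$. It sends a vertical line to a curve with speed $|\sinh\omega|$.

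\subsection{The graph over an ideal square}\label{sub:model}
P.~Collin and H.~Rosenberg~\cite{CR} proved that an ideal square carries a minimal graph $\mathcal S$ with boundary values $\pm\infty$ alternately, and that $\mathcal S$ has total curvature $-2\pi$. Hauswirth and Rosenberg~\cite{HR} proved that a complete minimal surface of finite total curvature is conformally a compact surface of genus $g$ with $n$ punctures, that $\nu\to0$ at the punctures, and that $d\zeta^2$ has poles there of orders $2m_i+4$, the total curvature being $2\pi(2-2g-2n-\sum m_i)$. Hence $\mathcal S$ is conformally $\mathbb C$, with $d\zeta=w\,dw$. In the metric $|d\zeta|^2$ it is a cone of angle $4\pi$, made of two upper and two lower half-planes.

Let $\omega_0>0$ be the solution of~\eqref{eq:sG} given by $\mathcal S$. It tends to $0$ at infinity, so by the maximum principle it depends only on $r=|\zeta|$. (This reflects the fact, noticed in~\cite{MR}, that $\mathcal S$ is self-conjugate.) The maximum principle also gives $\omega_0\leqslant CK_0(r)$ for $r\geqslant1$, where $K_0$ is the modified Bessel function. Thus $\omega_0$ is a positive decaying solution of $y''+y'/r=(1+O(e^{-2r}))y$, and so
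\begin{equation}\label{eq:K0}
\omega_0=c\,K_0(r)+O(e^{-2r})\quad\mbox{for some }c>0,
\end{equation}
with the same error for the derivative.

By symmetry, the four horizontal rays issuing from the cone point are mapped to the half-diagonals of the square. Along each of the four vertical rays, $\varphi$ converges to the center of an edge, and $E_1$ converges to the unit tangent of that edge. The solution $-\omega_0$ gives the mirror image of $\mathcal S$.

\section{Stacks of Jenkins-Serrin graphs}

In this section we define the surfaces and estimate their periods. Fix $k\geqslant2$ and a compact set $\mathcal K$ of tuples $x=(x_1,\ldots,x_{2k})$ of distinct points of $\partial_\infty\HH$ in counterclockwise order. From now on, constants $C$ and terms $o(1)$ depend only on $k$ and $\mathcal K$.

\subsection{Walks}
For $i=0,\ldots,k-1$, let $\gamma_i$ be the oriented geodesic from $x_{2i+1}$ to $x_{2i+2}$, and put $G=\{\gamma_0,\ldots,\gamma_{k-1}\}$. A {\it letter} is a pair $\alpha=\{i,i'\}$ of distinct indices. If $\gamma_i=ab$ and $\gamma_{i'}=cd$, we call $G_\alpha$ the family obtained from $G$ by replacing these two geodesics by $ad$ and $cb$. In the closed disk, the other $k-2$ geodesics are disjoint from the closed quadrilateral $abcd$. For $M=G$ or $M=G_\alpha$ we set
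\[
L(M)=\sum_{ab\in M}2\log|a-b| .
\]

\begin{definition}
A {\it walk} is a sequence $(M_j)$ whose terms are alternately $G$ and families $G_\alpha$, such that:
\begin{itemize}
\item[(i)] any two successive letters have an index in common;
\item[(ii)] every index belongs to some letter of the sequence;
\item[(iii)] either $0\leqslant j\leqslant V$ and $M_0=M_V\neq G$ (a {\it finite} walk), or $j\in\mathbb Z$ and $M_{j+V}=M_j$ (a {\it periodic} walk).
\end{itemize}
All indices $j$ are called {\it inner}, except $0$ and $V$ in a finite walk.
\end{definition}

The passage from $M_{j-1}$ to $M_j$ is the $j$-th {\it flip}. It takes place in a quadrilateral $Q_j$, whose vertices we name so that $ab,cd$ are replaced by $ad,cb$. Then
\begin{equation}\label{eq:L}
D(a,b,c,d)=L(M_j)-L(M_{j-1}).
\end{equation}
Put $\epsilon_j=1$ if $M_{j-1}=G$, and $\epsilon_j=-1$ otherwise. These signs alternate, and $a,b,c,d$ are in counterclockwise order exactly when $\epsilon_j=1$.

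\subsection{The height and the conjugate height}
Fix a walk, a point $x\in\mathcal K$ and a large number $\ell$. We assign a height $t_j$ to each flip, with
\begin{equation}\label{eq:box1}
\ell_j:=t_{j+1}-t_j\in[\ell,\ell+3]\quad\mbox{for every inner }j.
\end{equation}
Each time a geodesic $ab$ is created at a flip $j$ and next removed at a flip $j'$, we take a strip $e=\R\times[t_j,t_{j'}]$ with coordinate $\zeta=s+it$. We mark on its boundary the points $(0,t_j)$ and $(s_e,t_{j'})$. The number $s_e$ is a parameter subject to
\begin{equation}\label{eq:box2}
|s_e-\sigma_e(x)|\leqslant1 ,
\end{equation}
where $\sigma_e(x)$ is the signed distance along $ab$ from its center as an edge of $Q_j$ to its center as an edge of $Q_{j'}$. In particular $|s_e|\leqslant C$. For the geodesics of $M_0$ before their first removal, and those of $M_V$ after their last creation, we take half-planes instead, with the point $s=0$ marked on the boundary. We count these among the strips. In the strip of $ab$, horizontal rays pointing to the left are labelled $a$, and those pointing to the right are labelled $b$.

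At height $t_j$ two strips end and two begin. Their marked points divide their boundaries into eight rays, which we glue in pairs by translations, according to the labels. We obtain a complete flat surface $S$, on which $t$ and $d\zeta$ are well defined. It has a cone point $p_j$ of angle $4\pi$ for each flip. The rays issuing from $p_j$ are labelled $a,b,c,d$ in counterclockwise order.

For a periodic walk we take periodic parameters. In both cases the parameters $(\ell_j,s_e)$ range over a finite-dimensional box $\mathcal B$.

A strip is {\it short} if $j'=j+1$. By (i), there are one or two short strips between $t_j$ and $t_{j+1}$, for each inner $j$. Together with (ii), this shows that $S$ is connected.

Let $U_j$ be the union of $p_j$, its four rays and the four adjacent open strips. The sets $U_j$ are open and simply connected, and they cover $S$. Let $r_j$ be the distance to $p_j$, and $r=\min_j r_j$. The ball $\{r_j<\ell\}$ is isometric to the ball of radius $\ell$ in the cone of Subsection~\ref{sub:model}.

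Let $\rho$ be the horizontal distance, within each strip, to the segment joining its marked points (to the line $s=0$, in a half-plane). For large $\ell$ this function is $2$-Lipschitz on $S$, so $r\geqslant\rho/2$. In a strip, $r$ is also at least the distance to the boundary.

Choose a smooth cutoff $\chi$, with derivatives bounded independently of $\ell$, equal to $1$ on $[0,3\ell/4]$ and to $0$ beyond $3\ell/4+1$. Put
\[
\bar\omega=\sum_j\epsilon_j\,\chi(r_j)\,\omega_0(r_j).
\]

\begin{lemma}\label{lem:omega}
For $\ell$ large, there is a unique solution $\omega=\bar\omega+v$ of~\eqref{eq:sG} with $v$ smooth and bounded on $S$. It depends continuously on the parameters in $\mathcal B$, and $|v|\leqslant Ce^{-3\ell/4}$. On $\{r\geqslant2\}$ we have
\begin{equation}\label{eq:decay}
|\nabla v|\leqslant Ce^{-3\ell/4},\qquad |\omega|+|\nabla\omega|\leqslant Ce^{-r/2}\leqslant Ce^{-\rho/4}.
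\end{equation}
\end{lemma}

\begin{proof}
The equation for $v$ is
\[
\Delta v=F(\bar\omega+v)-F(\bar\omega)+\mathcal E,\qquad \mathcal E=F(\bar\omega)-\Delta\bar\omega .
\]
Written in the coordinate $w$, it has smooth coefficients at the cone points. The error $\mathcal E$ vanishes where $r\leqslant\ell/4-1$. Elsewhere, at most two terms of $\bar\omega$ are non-zero at a point. The cutoffs contribute $O(e^{-3\ell/4})$ to $\mathcal E$, and the interaction of two terms contributes $O(e^{-r_j-r_{j'}})=O(e^{-\ell})$. So $m:=\sup|\mathcal E|\leqslant Ce^{-3\ell/4}$. Since $F'\geqslant1$, the constants $m$ and $-m$ are a supersolution and a subsolution. Solving on an exhaustion of $S$ and passing to the limit, we get a solution with $|v|\leqslant m$.

If $v,v'$ are bounded solutions, then $\Delta|v-v'|\geqslant|v-v'|$. The surface $S$ has quadratic area growth, so it is parabolic, and hence $v=v'$. Continuity in the parameters follows from uniqueness and elliptic compactness.

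On $\{r\geqslant1\}$ we have $|\omega|\leqslant C$ and $\Delta|\omega|\geqslant|\omega|$. Comparing with the Bessel function $I_0$ on the immersed flat disk of radius $r-1$ around a point, we get $|\omega|\leqslant C/I_0(r-1)\leqslant Ce^{-r/2}$. The gradient bounds follow from interior estimates.
\end{proof}

\subsection{The periods}
Lemma~\ref{lem:develop} gives a developing map $\varphi_j:U_j\to\HH$. By~\eqref{eq:decay} and Lemma~\ref{lem:curve}, the image of each horizontal ray converges to a point at infinity. Two rays with the same label are joined by vertical segments whose images have length tending to $0$ as $\rho\to\infty$. So they have the same endpoint, and $\varphi_j$ determines four points $\xi_a,\xi_b,\xi_c,\xi_d\in\partial_\infty\HH$.

\begin{lemma}\label{lem:limit}
As $\ell\to\infty$, and up to isometries, $(\varphi_j,t-t_j)$ converges smoothly on compact sets to the immersion given by $\epsilon_j\omega_0$. For every $R_0$, the points with $|t-t_j|\leqslant R_0$ on rays labelled $a$ tend, as $\rho$ and $\ell$ diverge, to the corresponding vertex of the limit square. The same holds for $b,c,d$. In particular, for large $\ell$ the points $\xi_a,\xi_b,\xi_c,\xi_d$ span a quadrilateral, and they are in the same cyclic order as $a,b,c,d$.
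\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:omega} and elliptic regularity in the coordinate $w$. For $R$ large, the point $\rho=R$ of a ray in the limit immersion is near a vertex, and the ray points towards that vertex. By smooth convergence the same is true for $\varphi_j$. The rest of the ray has curvature at most $Ce^{-R/4}$, so it stays near the vertex by Lemma~\ref{lem:curve}. Finally, the limit map preserves orientation exactly when $\epsilon_j=1$, which is when $a,b,c,d$ are in counterclockwise order.
\end{proof}

Let $e$ be a strip from $p_j$ to $p_{j'}$, and choose $\varphi_{j'}$ to agree with $\varphi_j$ on $e$. The two resulting quadrilaterals share an edge, oriented by increasing $s$. We call $\sigma_e$ the signed distance from its center in the first quadrilateral to its center in the second.

\begin{lemma}\label{lem:shear}
$\sigma_e=s_e+o(1)$ as $\ell\to\infty$.
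\end{lemma}

\begin{proof}
Let $\bar t$ be the middle height of $e$. Follow the vertical segment from $p_j$ to $(0,\bar t)$. On its initial part, of any fixed length $R$, we have smooth convergence to the model. By~\eqref{eq:frame} and~\eqref{eq:decay}, the point $\varphi_j$ and the frame move by at most $Ce^{-R/2}$ on the remaining part. By Subsection~\ref{sub:model} and Lemma~\ref{lem:limit}, $\varphi_j(0,\bar t)$ is then within $o(1)$ of the first center, and $E_1$ is within $o(1)$ of the unit tangent of the edge. In the same way, $\varphi_j(s_e,\bar t)$ is within $o(1)$ of the second center. On the horizontal segment between these points, $\omega$ and $\nabla\omega$ are $o(1)$. The lemma follows.
\end{proof}

Now take any strip $e$, and the image $\Gamma(s)$ of a horizontal line in it. We compare hyperbolic length with conjugate height by setting
\[
\delta_e=\lim_{R,R'\to\infty}\big[\dist(\Gamma(-R),\Gamma(R'))-R-R'\big].
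\]
The limit exists by the proof of the next lemma. It does not depend on the line, which may also be a boundary line, because rays with the same label are asymptotic. Apply~\eqref{eq:D} to the points at distance $R$ from $p_j$ on its four rays. The terms $2R$ cancel, and we obtain
\begin{equation}\label{eq:flux}
D(\xi_a,\xi_b,\xi_c,\xi_d)=\Delta_j-\Delta_{j-1}.
\end{equation}
Here $\Delta_j$ is the sum of $\delta_e$ over the $k$ strips representing the geodesics of $M_j$; the strips not involved in the flip cancel as well. Put
\[
\kappa(\ell)=\pi c^2\sqrt{2\pi/\ell}\;e^{-\ell},
\]
with $c$ as in~\eqref{eq:K0}.

\begin{lemma}\label{lem:delta}
If $e$ is a half-plane, then $\delta_e=0$. If $e$ is a short strip of height $\ell_j$, then $\delta_e=-(1+o(1))\,\kappa(\ell_j)$. For any other strip, $\delta_e=o(\kappa(\ell))$.
\end{lemma}

\begin{proof}
Consider a horizontal line on which $A=\sup(|\omega|+|\nabla\omega|)$ is small, and write $\|\cdot\|$ for the $L^2$ norm on it. Let $h,\theta=O(A)$ be as in Lemma~\ref{lem:curve}. Let $y$ be the arc length coordinate of the projection of $\Gamma$ to the geodesic with the same endpoints. Then
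\[
y'=\frac{\cosh\omega\cos\theta}{\cosh h},\qquad h'=\cosh\omega\sin\theta,\qquad
\theta'=-\omega_t+\cosh\omega\tanh h\cos\theta .
\]
The last two equations read $h'=\theta$, $\theta'=h-\omega_t$, up to terms bounded by $CA^2(|h|+|\theta|)$. The bounded solution of this linear system is given by convolution with a kernel bounded by $e^{-|s|}$. It follows from~\eqref{eq:decay} that $h$ and $\theta$ decay exponentially, and that
\[
\|h-h_0\|+\|\theta-h_0'\|\leqslant CA^2\|\omega_t\|,\qquad h_0=(1-\partial_s^2)^{-1}\omega_t .
\]
Therefore $\delta_e=\int(y'-1)\,ds$ exists. It equals $\frac12\int(\omega^2-h_0^2-h_0'^2)\,ds$, up to an error $O(A^2(\|\omega\|^2+\|\omega_t\|^2))$. By Plancherel's theorem, with $\langle\tau\rangle=\sqrt{1+\tau^2}$,
\begin{equation}\label{eq:quad}
\delta_e=\frac1{4\pi}\int\Big(|\widehat\omega|^2-\frac{|\widehat{\omega_t}|^2}{\langle\tau\rangle^2}\Big)d\tau+O\big(A^2(\|\omega\|^2+\|\omega_t\|^2)\big).
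\end{equation}

In a half-plane we let the line go to infinity. By~\eqref{eq:decay} both norms tend to $0$, so $\delta_e=0$.

In the other strips we use the middle line. By~\eqref{eq:decay}, the part $\rho\geqslant4\ell$ contributes $O(e^{-2\ell})$ to the squared norms. If the strip is not short, then $\bar\omega=0$ near this line. So $A\leqslant Ce^{-3\ell/4}$ and $|\delta_e|\leqslant C\ell e^{-3\ell/2}$.

If the strip is short, then $A\leqslant Ce^{-\ell/2}$. Since $\epsilon_{j+1}=-\epsilon_j$, Lemma~\ref{lem:omega} and~\eqref{eq:K0} show that $\omega$ and $\omega_t$ agree on the line with
\[
f=\epsilon_jc\,\big(K_0(|\zeta-\zeta(p_j)|)-K_0(|\zeta-\zeta(p_{j+1})|)\big)
\]
and $f_t$, up to $O(\sqrt\ell\,e^{-3\ell/4})$ in $L^2$. Replacing $\omega$ by $f$ in~\eqref{eq:quad} costs $O(\ell e^{-5\ell/4})$. For $u>0$, the Fourier transform of $s\mapsto K_0(\sqrt{s^2+u^2})$ is $\pi e^{-u\langle\tau\rangle}/\langle\tau\rangle$. Hence
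\[
\widehat f=\frac{\epsilon_j\pi c}{\langle\tau\rangle}e^{-\ell_j\langle\tau\rangle/2}(1-e^{-i\tau s_e}),\qquad
\widehat{f_t}=-\epsilon_j\pi c\,e^{-\ell_j\langle\tau\rangle/2}(1+e^{-i\tau s_e}),
\]
and so
\[
\delta_e=-\pi c^2\int e^{-\ell_j\langle\tau\rangle}\,\frac{\cos(\tau s_e)}{\langle\tau\rangle^2}\,d\tau+O(\ell e^{-5\ell/4}).
\]
As $|s_e|\leqslant C$, Laplace's method gives $\delta_e=-(1+o(1))\kappa(\ell_j)$.
\end{proof}

The functions $\sigma_e$ and $\delta_e$ are continuous on $\mathcal B$, because $\omega$ varies continuously and the decay in~\eqref{eq:decay} is uniform.

\section{Closing the periods}

This section turns a walk into an embedded surface. It matters for Theorem~\ref{th:main} that the constant $\lambda_0$ below does not depend on the length of the walk.

\begin{proposition}\label{prop:stack}
There is $\lambda_0=\lambda_0(k,\mathcal K)>0$ with the following property. Let $x\in\mathcal K$, $0<\lambda<\lambda_0$ and $\Lambda\in\R$. Let $(M_j)$ be a walk such that
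\begin{equation}\label{eq:hyp}
\lambda\leqslant\Lambda-L(M_j)\leqslant2\lambda\quad\mbox{for every inner }j,
\end{equation}
with $\Lambda=L(M_0)$ if the walk is finite. Then, for a suitable $\ell$ and suitable parameters in $\mathcal B$, there is a proper minimal embedding $X=(\varphi,t):S\to\HH\times\R$ satisfying~\eqref{eq:frame}. The horizontal lines in the strip of a geodesic are mapped by $\varphi$ to curves with the same endpoints as that geodesic. If the walk is periodic, $X(S)$ is invariant by the vertical translation of length $t_{j+V}-t_j$.
\end{proposition}

\begin{proof}
Define $\ell$ by $\kappa(\ell)=4\lambda$, so that $\ell\to\infty$ as $\lambda\to0$. We first solve, in $\mathcal B$, the equations
\begin{equation}\label{eq:periods}
\sigma_e-\sigma_e(x)=0,\qquad \Delta_j+\Lambda-L(M_j)=0 ,
\end{equation}
one for each parameter $s_e$ and one for each parameter $\ell_j$. By Lemma~\ref{lem:shear}, the first expression has opposite signs on the faces $s_e=\sigma_e(x)\pm1$. The sum $\Delta_j$ has $k$ terms, of which one or two come from short strips. So Lemma~\ref{lem:delta} gives
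\[
\Delta_j\leqslant-(4+o(1))\lambda\ \mbox{ if }\ell_j=\ell,\qquad
\Delta_j\geqslant-(8e^{-3}+o(1))\lambda\ \mbox{ if }\ell_j=\ell+3 .
\]
By~\eqref{eq:hyp}, the second expression is negative on the first of these faces and positive on the second. The Poincar\'e-Miranda theorem provides a solution of~\eqref{eq:periods}. For a finite walk the second equation also holds for $j=0$ and $j=V$, since $\Delta_0=\Delta_V=0$ and $\Lambda=L(M_0)=L(M_V)$.

By~\eqref{eq:L},~\eqref{eq:flux} and~\eqref{eq:periods}, we now have $D(\xi_a,\xi_b,\xi_c,\xi_d)=D(a,b,c,d)$ at every flip. The cyclic orders agree by Lemma~\ref{lem:limit}. So there is a unique choice of $\varphi_j$ with $(\xi_a,\xi_b,\xi_c,\xi_d)=(a,b,c,d)$.

On a strip $e\subset U_j\cap U_{j'}$, the maps $\varphi_j$ and $\varphi_{j'}$ differ by an orientation preserving isometry which fixes both endpoints of the geodesic of $e$. This is a translation of length $|\sigma_e-\sigma_e(x)|=0$. Hence the $\varphi_j$ define a single map $\varphi$ on $S$, and $X=(\varphi,t)$ is a minimal immersion. It is proper, because a slab meets finitely many strips, and in a slab $\varphi$ tends to $\partial_\infty\HH$ as $\rho\to\infty$. For a periodic walk, $\omega$ and the $\varphi_j$ are periodic by uniqueness.

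It remains to prove that $\varphi$ is injective on each level of $t$. Let $3c_0>0$ be a lower bound for the distance between two geodesics of the same family $M_j$. By~\eqref{eq:decay} and Lemma~\ref{lem:curve}, there is $R_0$, independent of $\ell$, with the following property: a horizontal line at distance at least $R_0$ from the boundary of its strip is mapped injectively into the $c_0$-neighborhood of its geodesic. This settles the levels with $|t-t_j|\geqslant R_0$ for all $j$.

Suppose that, along a sequence of examples with $\ell\to\infty$, there are points $q\neq q'$ at the same height, with $|t-t_j|\leqslant R_0$ and $\varphi(q)=\varphi(q')$. After passing to a subsequence, $x$ converges, the flip is always the same one, and $Q_j$ converges to an ideal square $Q$.

The $k-2$ lines of this level outside $U_j$ are at distance at least $\ell-R_0$ from the boundaries of their strips. Their images are embedded and pairwise disjoint, and they converge in the closed disk to geodesics which miss the closure of $Q$. By Lemma~\ref{lem:limit}, the image of $U_j\cap\{|t-t_j|\leqslant R_0\}$ accumulates only in the closure of $Q$. So $q,q'\in U_j$.

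If $\rho(q)$ and $\rho(q')$ stay bounded, we contradict the smooth convergence to an embedded graph. Otherwise $\varphi(q)=\varphi(q')$ subconverges to a vertex of $Q$. By Lemma~\ref{lem:limit}, both points then lie far out on the ray with that label. That part of the ray has small curvature, which contradicts Lemma~\ref{lem:curve}.
\end{proof}

The surface $X(S)$ remembers its walk. Indeed, the $t_j$ are the critical values of its height, and the endpoints of its horizontal sections, read upwards, are those of the families $M_j$.

The total curvature is also easy to find. We have $K\,dA=-\Delta\log\cosh\omega\;ds\,dt$, and $\log\cosh\omega+\log|w|$ is smooth at each $p_j$. By~\eqref{eq:decay} and Stokes' theorem,
\begin{equation}\label{eq:curv}
\int K\,dA=-2\pi V,
\end{equation}
where we integrate over the quotient in the periodic case.

\begin{remark}[Symmetric case]
For $k=2$ there is only one letter $\alpha$. Condition~\eqref{eq:hyp} forbids a finite walk to visit $M_0$ at an inner index, so the only possibility is $G_\alpha,G,G_\alpha$. By~\cite{HNST}, it gives horizontal catenoids of~\cite{MR,P}. For $k\geqslant3$ the other letters can be visited as often as we like.
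\end{remark}

\section{Surfaces with planar ends and no symmetries}

In this section we prove Theorem~\ref{th:main}.

Let us first describe the surface given by a finite walk. Outside a compact set, $S$ consists of $k$ annuli, one for each geodesic $ab$ of $M_0=M_V$. That annulus is made of the far parts of the two half-planes of $ab$ and of the rays labelled $a$ or $b$. By~\eqref{eq:decay} and Lemma~\ref{lem:curve}, the images of the horizontal lines in those half-planes converge uniformly to $ab$ as $|t|\to\infty$. Each of them, for $|t|$ large, is asymptotic to $ab$, as we saw in the proof of Lemma~\ref{lem:delta}. So are the other rays labelled $a$ or $b$, uniformly in every slab. Hence this end is asymptotic to the vertical plane $ab\times\R$.

The surface $S$ retracts onto a graph with $V$ vertices and one edge for each strip which is not a half-plane. There are $2V-k$ such strips, so $\chi(S)=k-V$. Thus the genus is
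\begin{equation}\label{eq:genus}
g=V/2+1-k,
\end{equation}
and by~\eqref{eq:curv} the total curvature is $4\pi(1-g-k)$.

Next we choose the points $x$, a special letter $*$, and a set $\mathcal A$ of other letters. We work in the half-plane model, with $\gamma_0$ going from $\infty$ to $0$, and $\gamma_i$ going from $a_i$ to $b_i$, where $0<a_1<b_1<a_2<\cdots$. Write $d_\alpha=L(G_\alpha)-L(G)$. This is a value of $D$, so it does not depend on the model, and
\[
d_{\{0,i\}}=2\log\frac{a_i}{b_i-a_i}.
\]
\begin{itemize}
\item If $k\geqslant4$, let $*=\{0,1\}$ and $\mathcal A=\{\{0,i\}:2\leqslant i\leqslant k-1\}$. Take $a_i=3^i$ for all $i$, and $b_i=2a_i$ for $i\geqslant2$. Take $b_1$ near $2a_1$.
\item If $k=3$, let $*=\{1,2\}$ and $\mathcal A=\{\{0,1\},\{0,2\}\}$. Take $(a_1,b_1)=(1,2)$ and $(a_2,b_2)=(\mu,2\mu)$, with $\mu$ near $(3+\sqrt5)/2$. Here $d_*=2\log\frac{(2\mu-1)(\mu-2)}{\mu}$.
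\end{itemize}
In both cases any two of these letters share an index, and $d_\alpha=0$ for $\alpha\in\mathcal A$. By moving $b_1$ or $\mu$ we can give $d_*$ any small value. Let $\mathcal K$ be a compact neighborhood of the configuration with $d_*=0$, and fix a small $\lambda<\lambda_0$. The conditions
\[
\lambda<d_*<2\lambda,\qquad \lambda<d_*-d_\alpha<2\lambda\quad(\alpha\in\mathcal A)
\]
then define a non-empty open subset of the interior of $\mathcal K$. We remove from it the configurations whose $2k$ points are permuted by a non-trivial isometry of $\HH$. Since $2k\geqslant5$, these form a closed nowhere dense set. Fix $x$ in what is left. The planes of the theorem are those over the geodesics of $G_*$.

Let $\alpha_1\cdots\alpha_n$ be a word in $\mathcal A$ which uses every letter of $\mathcal A$. Then
\[
G_*,\ G,\ G_{\alpha_1},\ G,\ G_{\alpha_2},\ \ldots,\ G_{\alpha_n},\ G,\ G_*
\]
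is a finite walk with $V=2n+2$. It satisfies~\eqref{eq:hyp} with $\Lambda=L(G_*)$. Proposition~\ref{prop:stack} gives a properly embedded minimal surface asymptotic to our planes. By~\eqref{eq:genus}, its genus is $g=n+2-k$.

Fix two distinct letters $\beta,\beta'\in\mathcal A$. We keep only the words of length $g+k-2$ which begin with $\beta$, end with $\beta'$, and use all of $\mathcal A$. For $k=3$ and $g\geqslant1$ there are $2^{g-1}$ of them. For $k\geqslant4$ and $g\geqslant0$ there are at least $2^g$: after $\beta$, write the other $k-4$ letters once, and then any $g$ letters from $\{\beta,\beta'\}$ before the final $\beta'$.

Suppose an isometry of $\HH\times\R$ takes one of these surfaces to another, or to itself. Its $\HH$ component permutes the endpoints of the asymptotic planes, so it is the identity. The isometry is therefore a vertical translation or a reflection about a horizontal plane. A reflection would reverse the word, which is impossible because all our words begin with $\beta$ and end with $\beta'$. A translation preserves the word, so the two surfaces are the same. It also preserves the finite set of critical values of the height, so it is the identity. This proves Theorem~\ref{th:main}.

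\section{Singly periodic examples}

In this section we prove Theorem~\ref{th:periodic}. Let $k\geqslant4$, and keep the notation of the previous section. Take $a_i=3^i$ and $b_i=2a_i$ for all $i\geqslant1$, and write $\alpha_i=\{0,i\}$. Then $L(G_{\alpha_i})=L(G)$ for every $i$. Repeating the block
\[
G,\ G_{\alpha_1},\ G,\ G_{\alpha_2},\ \ldots,\ G,\ G_{\alpha_{k-1}}
\]
gives a periodic walk with $V=2k-2$. It satisfies~\eqref{eq:hyp} with $\Lambda=L(G)+\lambda$, for any $\lambda<\lambda_0$. Proposition~\ref{prop:stack} yields a properly embedded minimal surface invariant by a vertical translation.

The quotient has $2k$ annular ends, one for each label. The end labelled $a$ is asymptotic to the quotient of a vertical half-plane over a geodesic ray ending at $a$. So it is a vertical Scherk-type end. The quotient retracts onto a graph with $V$ vertices and $2V$ edges. Its Euler characteristic is then $-V=2-2k$, and its genus is zero. By~\eqref{eq:curv}, its total curvature is $4\pi(1-k)$.

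Finally, a horizontal plane of symmetry would make the periodic sequence of letters equal to its reverse. In this sequence $\alpha_1$ is always followed by $\alpha_2$ and preceded by $\alpha_{k-1}$, and these two letters differ because $k\geqslant4$. So there is no such plane, and Theorem~\ref{th:periodic} is proved.

\end{document}
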